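# Two-Thirds of the Maximin Share with a Secretive Agent

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the division of indivisible goods among $n$ agents when one of them is *secretive*. The goods must be split into $n$ bundles using only the additive valuations of the other $n-1$ agents. The secretive agent then takes any bundle she likes, and the remaining bundles must be assigned fairly without being changed. Arunachaleswaran, Barman and Rathi (2019) showed that half of the maximin share (MMS) can be guaranteed in this model.

We raise the guarantee to $2/3$ and give a strongly polynomial algorithm that attains it. More generally, we prove that one partition gives each of the $n-1$ known agents her full residual maximin share, for every choice of the secretive agent. The resulting allocations can also be made epistemic EFX. The proofs are elementary and use no fixed-point theorem.

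## 1 Introduction

In cut-and-choose, the cutter needs to know nothing about the chooser. Woodall [Woo80] showed that this extends to any number of agents: a cake can be cut using the preferences of $n-1$ agents so that, whichever piece the last agent takes, the other pieces can be assigned without envy. The last agent is called *secretive*. She may be unwilling to report her preferences, or absent when the division is made.

We study this model for a set of $m$ indivisible goods. The requirement is stronger than finding one fair allocation, because a single partition must support $n$ fair assignments, one for each bundle that the secretive agent might take.

### 1.1 Share-Based Notions

The *maximin share* of an agent [Bud11] is the value of the worst bundle in her best partition of the goods into $n$ bundles. It cannot always be given to everyone, but for additive valuations a $2/3$ fraction can [KPW18]. Later work raised this fraction to $3/4$ [GHSSY18] and to $7/9$ [HZ25].

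Arunachaleswaran, Barman and Rathi [ABR19] studied maximin shares with a secretive agent and obtained the factor $1/2$ for additive valuations. To our knowledge, this factor has not been improved. This leaves the following question.

> *Can more than half of the maximin share be guaranteed when one valuation is unknown?*

Recent MMS algorithms do not answer it. They first reduce to an instance in which all agents rank the goods in the same order [BL16], and then recover the actual bundles by a picking sequence. The contents of a bundle therefore depend on who receives it. With a secretive agent, the contents must be fixed first.

### 1.2 Envy-Based Notions

Envy-freeness up to one good (EF1) can be achieved with a secretive agent [ABR19]. We consider *epistemic envy-freeness up to any good* (EEFX) [CGRSV23]. Under this notion, each agent must be able to rearrange the goods outside her bundle so that she envies no other bundle once any one good is removed from it. EEFX allocations exist when all valuations are known [CGRSV23, AR25]. We are not aware of a corresponding result with a secretive agent.

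### 1.3 Technical Contribution

Call the first $n-1$ agents *known*. A partition into $n$ bundles is *secretive* for a fairness guarantee if, after any one bundle is removed, the others can be assigned so that each known agent receives that guarantee.

**Shares.** Our main theorem concerns the *residual maximin share* (RMMS) [Fei25, AFMMR26], which is defined in Section 2.

**Theorem 1.1.** *If the known agents have additive valuations, then a secretive RMMS partition exists.*

For additive valuations, the RMMS is at least $\rho_n$ times the MMS, where
$$
\rho_n=\frac{2n}{3n-1}\quad(n\text{ odd}),\qquad \rho_n=\frac{2n-2}{3n-4}\quad(n\text{ even})
$$
[KPW18, AFMMR26]. Theorem 1.1 therefore gives a factor above $2/3$ for every $n$, and the factor $3/4$ for three or four agents.

The proof uses the lone-divider method. In each round, we serve only those agents who have an alternating path to the divider. If one of them loses her bundle to the secretive agent, the loss can be passed along this path. The divider can absorb it, because she leaves behind enough value that one of the later bundles is acceptable to her, however those bundles are cut.

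**Epistemic EFX.** The share guarantee can be combined with EEFX.

**Theorem 1.2.** *If the known agents have additive valuations, then there is a partition such that, for every choice of the secretive agent, the remaining bundles have an assignment that gives each known agent an EEFX-feasible bundle worth at least her RMMS.*

A secretive agent who takes her favorite bundle envies nobody, so the entire allocation is then EEFX. If her valuation is additive, she also receives her full MMS.

**Efficient computation.** Computing the RMMS is NP-hard [AFMMR26]. For the factor $2/3$, we replace it by a threshold that is easy to compute.

**Theorem 1.3.** *If the known agents have additive valuations, then a secretive $2/3$-MMS partition can be computed in strongly polynomial time.*

We do not determine the optimal factor, and we do not match the factor $7/9$ known without a secretive agent.

### 1.4 Further Related Work

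Secretive cake cutting and rent division have been studied through variants of Sperner's lemma [Woo80, AFP+18, MS19]. The closest work to ours is [ABR19], which gives algorithms for rent, cake and indivisible goods. The idea of giving each agent a backup piece among the later pieces, found by averaging, appears in its treatment of proportionality. Our argument needs such a backup only for the dividers. The other agents are covered by the choice of matching.

The lone-divider method goes back to Steinhaus and to Kuhn [Kuh67]. It was used for maximin shares in [KPW18, AMNS17] and formulated through envy-free matchings in [AS22]. The link between RMMS and EEFX, which we use in Section 4, is due to Akrami, Feige, Mahara, Mehlhorn and Rathi [AFMMR26]. The pairing and bag-filling steps in Section 5 are standard in $2/3$-MMS algorithms; see [GMT19].

### 1.5 Organization

Section 2 gives the definitions. Sections 3, 4 and 5 prove Theorems 1.1, 1.2 and 1.3, respectively. Section 6 lists open questions.

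## 2 Preliminaries

There are $n\ge2$ agents and a set $M$ of $m$ goods. The set of known agents is $K=\{1,\dots,n-1\}$. Each $i\in K$ has a nonnegative additive valuation $v_i$. Parts of a partition may be empty. The maximin share of a valuation $v$ is
$$
\mathrm{MMS}(v)=\max_{(P_1,\dots,P_n)}\ \min_j v(P_j),
$$
where the maximum is over the partitions of $M$ into $n$ parts.

Given thresholds $(t_i)_{i\in K}$, agent $i$ *accepts* a bundle $B$ if $v_i(B)\ge t_i$.

**Definition 2.1 (Secretive partition).** A partition of $M$ into $n$ bundles is *secretive* for $(t_i)_{i\in K}$ if, after the removal of any one bundle, the other $n-1$ bundles can be matched to $K$ so that each agent accepts her bundle. A *secretive $\alpha$-MMS partition* uses the thresholds $t_i=\alpha\,\mathrm{MMS}(v_i)$.

**Definition 2.2 (RMMS [Fei25, AFMMR26]).** A threshold $t\ge0$ is *residually feasible* for $v$ if the following holds for every $0\le k<n$. Whenever $X_1,\dots,X_k$ are disjoint bundles, each worth less than $t$, the set $M\setminus(X_1\cup\dots\cup X_k)$ has a partition into $n-k$ bundles, each worth at least $t$. The largest residually feasible threshold is $\mathrm{RMMS}(v)$.

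The largest one exists: zero is residually feasible, and any residually feasible threshold can be rounded up to the value of some bundle without changing which bundles meet it. A *secretive RMMS partition* uses the thresholds $t_i=\mathrm{RMMS}(v_i)$.

**Definition 2.3 (EEFX [CGRSV23]).** A bundle $B$ is *EEFX-feasible* for $v$ if $M\setminus B$ has a partition $(Y_1,\dots,Y_{n-1})$ with $v(Y_j\setminus\{g\})\le v(B)$ for all $j$ and all $g\in Y_j$. An allocation is EEFX if each agent's bundle is EEFX-feasible for her.

### 2.1 Lone Divider Approach

A lone-divider algorithm works in rounds. One unserved agent, the *divider*, cuts the unallocated goods into bundles that she accepts. Some unserved agents are then matched to bundles that they accept. The matching must be *envy-free* [AS22], meaning that no agent who stays unserved accepts a matched bundle. The unmatched bundles are merged and cut again in the next round.

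## 3 Existence of Secretive RMMS Partitions

We prove the following statement. Theorem 1.1 is the case $t_i=\mathrm{RMMS}(v_i)$.

**Theorem 3.1.** *If $t_i$ is residually feasible for $v_i$ for every $i\in K$, then Algorithm 1 returns a secretive partition for $(t_i)_{i\in K}$.*

We first reduce secretiveness to reachability. Consider a partition $(B_0,B_1,\dots,B_{n-1})$ in which each $i\in K$ accepts $B_i$. We call $B_0$ the *spare* bundle. The *acceptance digraph* has vertex set $K\cup\{0\}$ and an arc $i\to j$ whenever $i\in K$, $j\ne i$, and $i$ accepts $B_j$.

**Lemma 3.2.** *If every $i\in K$ has a path to $0$ in the acceptance digraph, then the partition is secretive.*

*Proof.* If $B_0$ is removed, each agent keeps her bundle. If $B_j$ is removed for some $j\in K$, take a simple path
$$
j=i_0\to i_1\to\dots\to i_\ell=0 .
$$
For $0\le a<\ell$, give $B_{i_{a+1}}$ to agent $i_a$. All other agents keep their bundles. Each bundle other than $B_j$ is used exactly once, and each agent accepts her bundle. ∎

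The next lemma gives an envy-free matching in which every served agent has a path to the divider.

**Lemma 3.3.** *Let $A$ be a set of agents, and consider $|A|+1$ bundles, all accepted by some $d\in A$. Let $\mu$ be a maximum matching of agents to bundles that they accept. For distinct $i,j\in A$, draw an arc $i\to j$ if $j$ is matched and $i$ accepts $\mu(j)$. Let $R$ be the set of agents with a path to $d$, including $d$ herself. Then:*

1. *every agent in $R$ is matched;*
2. *no agent in $A\setminus R$ accepts $\mu(j)$ for any $j\in R$;*
3. *every agent in $R$ has a path to $d$ that stays in $R$.*

*Proof.* Some bundle $Q$ is unmatched, and $d$ accepts it. Suppose that $i\in R$ is unmatched, and take a simple path from $i$ to $d$, of length zero if $i=d$. Give $Q$ to $d$, and give each other agent on the path the bundle of her successor. This enlarges $\mu$, a contradiction. Hence (1) holds.

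An agent who accepts $\mu(j)$ for some $j\in R$ has a path to $d$ through $j$, which proves (2). Every vertex on a path to $d$ belongs to $R$, which proves (3). ∎

> **Algorithm 1.**
>
> Set $A\leftarrow K$ and $P\leftarrow M$. While $A\neq\emptyset$:
>
> 1. Let $r=|A|+1$, and choose any $d\in A$.
> 2. Partition $P$ into $r$ bundles that $d$ accepts.
> 3. Compute $\mu$ and $R$ as in Lemma 3.3.
> 4. Set $B_i\leftarrow\mu(i)$ for each $i\in R$. Remove these agents from $A$ and their goods from $P$.
>
> Set $B_0\leftarrow P$ and return $(B_0,\dots,B_{n-1})$.

**Lemma 3.4.** *Step 2 can always be carried out, and the algorithm stops after at most $n-1$ rounds.*

*Proof.* At the start of a round, $n-1-|A|=n-r$ bundles have been assigned. By Lemma 3.3(2), the divider $d$ accepts none of them. Since $t_d$ is residually feasible, $P$ has a partition into $r$ bundles that she accepts. Each round serves at least its divider. ∎

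The bundles that a divider leaves behind are cut again by other agents, and none of them need survive intact. She still accepts one of the bundles that replace them.

**Lemma 3.5.** *The divider of each round accepts the spare bundle or a bundle assigned in a later round.*

*Proof.* Consider a round with divider $d$ and $r$ bundles, in which $q$ agents are served. Then $1\le q\le r-1$. The set $P'$ of goods left after this round is a union of $r-q$ disjoint bundles accepted by $d$. Hence
$$
v_d(P')\ge(r-q)\,t_d .
$$
There remain $r-1-q$ unserved agents. Their final bundles and the spare bundle partition $P'$ into exactly $r-q$ parts. By additivity, one of these parts is worth at least $t_d$ to $d$. ∎

*Proof of Theorem 3.1.* By Lemma 3.4, the algorithm returns a partition in which each $i\in K$ accepts $B_i$. We show, by backward induction on the rounds, that every agent has a path to $0$ in the acceptance digraph.

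Fix a round with divider $d$. By Lemma 3.5, $d$ has an arc to $0$ or to an agent served later. By induction, $d$ therefore has a path to $0$. By Lemma 3.3(3), every agent served in this round has a path to $d$ through agents served in this round. The bundles of these agents never change, so this path is present in the acceptance digraph. Lemma 3.2 completes the proof. ∎

**Remark 3.6.** Additivity was used only in Lemma 3.5. That lemma needs only the following property: if a set has a partition into $k$ acceptable parts, then each of its partitions into $k$ parts contains an acceptable part. Budget-additive and unit-demand valuations have this property, so Theorem 1.1 holds for them too.

The next example recalls why residual feasibility alone cannot give a constant above $2/3$; compare [KPW18].

**Example 3.7.** Let $n=2k+1$ with $k\ge1$, and let $a=2n/(3n-1)$. Take $n$ goods of value $a$ and $nk$ goods of value $(1-a)/k$. The MMS is $1$. The goods of the second kind form $k$ bundles, each of value $n(1-a)/k=a$. For a threshold $t>a$, all $k$ of these bundles may be removed. The remaining $2k+1$ goods form at most $k<n-k$ bundles of value at least $t$. Thus the RMMS is at most $a$, which tends to $2/3$.

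## 4 Existence of Secretive EEFX+RMMS Partitions

The following lemma is essentially Theorem 4.1 of [AFMMR26]. We include a short version of their argument.

**Lemma 4.1.** *Let $v$ be additive with $v(g)>0$ for every good $g$. Every bundle worth at least $\mathrm{RMMS}(v)$ is EEFX-feasible.*

*Proof.* We may assume that some bundle is not EEFX-feasible. Let $T$ be a most valuable such bundle, and put $\tau=v(T)$. Call a set *heavy* if its value exceeds $\tau$. Since $M$ is EEFX-feasible and all goods have positive value, $M$ is heavy. We show that the least value of a heavy set is residually feasible. This gives $\mathrm{RMMS}(v)>\tau$ and proves the lemma.

Call a set *safe* if removing any one of its goods leaves value at most $\tau$. Sets that are not heavy are safe, and so are inclusion-minimal heavy sets. Any set can be split greedily into minimal heavy sets and one remainder that is not heavy.

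Let $S$ be a union of $k<n$ disjoint sets, none of them heavy. Suppose, for a contradiction, that $M\setminus S$ contains at most $n-k-1$ disjoint heavy sets. We will partition $M\setminus T$ into at most $n-1$ safe sets, contradicting the choice of $T$.

If $k=0$, split $M\setminus T$ into $b\le n-1$ minimal heavy sets and a remainder $L$. If $L$ is empty, we are done. Otherwise $L\cup T$ is heavy, so $b\le n-2$, and again we are done.

Now let $k\ge1$. Since $v(S)\le k\tau$, the set $S$ contains at most $k-1$ disjoint heavy sets. Split $S\setminus T$ into $a$ minimal heavy sets and a remainder $L_1$. Split $M\setminus(S\cup T)$ into $b$ minimal heavy sets and a remainder $L_2$. Then $a\le k-1$ and $b\le n-k-1$.

If $L_1\cup(T\cap S)$ is heavy, then $a\le k-2$. If $L_2\cup(T\setminus S)$ is heavy, then $b\le n-k-2$. In either case we have $a+b+2\le n-1$ safe sets. Otherwise,
$$
v(L_1\cup L_2)\le2\tau-v(T)=\tau .
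$$
Merging the two remainders then gives $a+b+1\le n-1$ safe sets. ∎

*Proof of Theorem 1.2.* For each $i\in K$, let $\bar v_i(S)=v_i(S)+\varepsilon|S|$. Choose $\varepsilon>0$ so small that, for all bundles $S$ and $S'$,
$$
v_i(S)<v_i(S')\quad\Longrightarrow\quad\bar v_i(S)<\bar v_i(S'). \tag{1}
$$
Apply Theorem 1.1 to the valuations $\bar v_i$. It suffices to show that a bundle $B$ with $\bar v_i(B)\ge\mathrm{RMMS}(\bar v_i)$ meets both guarantees for $v_i$.

By Lemma 4.1, $B$ is EEFX-feasible for $\bar v_i$. By the contrapositive of (1), the same partition of $M\setminus B$ shows that it is EEFX-feasible for $v_i$.

Let $\mathcal A=\{S:v_i(S)\ge\mathrm{RMMS}(v_i)\}$ and $\bar t=\min_{S\in\mathcal A}\bar v_i(S)$. By (1), we have $\mathcal A=\{S:\bar v_i(S)\ge\bar t\}$. Residual feasibility depends only on which bundles meet the threshold, so $\bar t$ is residually feasible for $\bar v_i$. Hence $\bar v_i(B)\ge\mathrm{RMMS}(\bar v_i)\ge\bar t$, and $B\in\mathcal A$. ∎

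## 5 Polynomial Time Algorithm for Secretive 2/3-MMS Partitions

To run Algorithm 1 efficiently, we need computable thresholds and an efficient implementation of Step 2. Both come from one certificate.

Fix an additive valuation $v$ and a threshold $t>0$. Call a good $g$

- *large* if $v(g)\ge t$;
- *medium* if $t/2\le v(g)<t$;
- *small* if $v(g)<t/2$.

For a set $P$ with $h$ large goods and $b$ medium goods, and an integer $r\ge1$, put
$$
p=r-h,\qquad s=\min\{p,\ 2p-b\}.
$$
When $s$ is positive, it counts the bundles that must be built by bag filling after the large goods and some pairs of medium goods have been used.

**Definition 5.1.** The pair $(P,r)$ is *$t$-certified* if $s\le0$, or if there is a set $W\subseteq P$ with no large goods, at most $s$ medium goods, and $v(W)\ge\frac32ts$. We call $W$ a *witness*.

For $s\ge1$, the most valuable candidate for $W$ consists of all small goods of $P$ and its $\min\{s,b\}$ most valuable medium goods. The condition is therefore easy to test.

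We show that the certificate holds initially, survives the removal of an unacceptable bundle, and yields a partition. In the next three proofs, we scale $v$ so that $t=2$. A witness must then have value at least $3s$.

**Lemma 5.2.** *If $0<t\le\frac23\mathrm{MMS}(v)$, then $(M,n)$ is $t$-certified.*

*Proof.* Assume $s\ge1$. Each part of an MMS partition has value at least $3$, and at least $p=n-h$ parts contain no large good. Fix $p$ such parts, and let $W$ be the union of the $s$ among them with the fewest medium goods. Then $v(W)\ge3s$.

Suppose that $W$ has at least $s+1$ medium goods. Then one of its parts has at least two, and so does each of the other $p-s$ parts. This gives
$$
b\ge s+1+2(p-s)>2p-s\ge b,
$$
a contradiction. Hence $W$ is a witness. ∎

**Lemma 5.3.** *Let $(P,r)$ be $t$-certified with $r\ge2$. If $X\subseteq P$ and $v(X)<t$, then $(P\setminus X,r-1)$ is $t$-certified.*

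*Proof.* The set $X$ contains no large good and at most one medium good. Let $s'$ be the value of $s$ for $(P\setminus X,r-1)$, so that $s'\le s-1$. We may assume $s'\ge1$. Then $(P,r)$ has a witness $W$, and there are three cases.

*Case 1: $X$ contains a medium good $x$.* Here $s'=s-1$, and the small goods of $X$ have total value less than $1$. Delete them from $W$. If $x\in W$, delete $x$ as well. Otherwise delete any one medium good of $W$, if it has one. The resulting set avoids $X$, has at most $s'$ medium goods, and has lost less than $1+2=3$ in value.

*Case 2: $X$ contains no medium good and $b\le p-1$.* Here $s=p$ and $s'=p-1$. The set $W\setminus X$ has at most $b\le s'$ medium goods and has lost less than $2$ in value.

*Case 3: $X$ contains no medium good and $b\ge p$.* Here $s=2p-b$ and $s'=s-2$. Delete the goods of $X$ from $W$. Then delete at most two medium goods, so that at most $s'$ remain. The loss is less than $2+4=6$.

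In each case the remaining value is at least $3s'$, so we obtain a witness. ∎

**Lemma 5.4.** *If $(P,r)$ is $t$-certified, then a partition of $P$ into $r$ bundles of value at least $t$ can be found in strongly polynomial time.*

*Proof.* It suffices to find $r$ disjoint bundles of value at least $2$, since unused goods can be added to any of them. Each large good forms such a bundle, so we may assume $p\ge1$ and look for $p$ more. Any two medium goods also form such a bundle. If $s\le0$, then $b\ge2p$, and pairs suffice.

Let $s\ge1$, and let $W$ be the most valuable candidate described after Definition 5.1. It is a witness. If $b\le p$, then $s=p$ and we form no pairs. If $b>p$, then exactly $b-s=2(p-s)$ medium goods lie outside $W$, and we form $p-s$ pairs from them. In both cases it remains to form $s$ bundles from $W$.

Open $s$ bags and place the medium goods of $W$ in distinct bags. While some bag is worth less than $2$ and a small good remains, add a small good to that bag. Every bag stays below value $3$. If the small goods ran out while some bag was still below $2$, then the bags would contain all of $W$ and have total value less than $3s$. This is impossible, so every bag reaches value $2$. ∎

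**Lemma 5.5.** *One can compute in strongly polynomial time a threshold $t^*\ge\frac23\mathrm{MMS}(v)$ such that either $t^*=0$ or $(M,n)$ is $t^*$-certified.*

*Proof.* The positive numbers among $v(g)$ and $2v(g)$, for $g\in M$, divide $(0,\infty)$ into at most $2m$ intervals of the form $(a,a']$ and one unbounded interval. On each interval, the classification of the goods is constant. So are $s$ and, when $s\ge1$, the most valuable candidate $W$.

If $s\le0$, then $(M,n)$ is $t$-certified throughout the interval. Otherwise it is $t$-certified exactly when $t\le2v(W)/(3s)$. On the unbounded interval, $s=n\ge1$. Thus each interval either contains no certified threshold or has a largest one, which can be computed directly.

Let $t^*$ be the largest threshold found, or $0$ if there is none. If $\mathrm{MMS}(v)>0$, then Lemma 5.2 gives $t^*\ge\frac23\mathrm{MMS}(v)$. If $\mathrm{MMS}(v)=0$, the inequality is immediate. ∎

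*Proof of Theorem 1.3.* Compute a threshold $t_i$ for each known agent by Lemma 5.5. If $t_i>0$, then repeated use of Lemma 5.3, followed by Lemma 5.4, shows that $t_i$ is residually feasible and implements Step 2 of Algorithm 1. If $t_i=0$, then $t_i$ is residually feasible and any partition serves in Step 2. By Theorem 3.1, the output is a secretive $2/3$-MMS partition.

There are at most $n-1$ rounds. Each uses one call to Lemma 5.4, one maximum bipartite matching and one reachability computation. Every value computed is a sum of input values, possibly multiplied by a ratio of integers of size $O(n)$. The algorithm is therefore strongly polynomial. Once the secretive agent has chosen, the assignment is found by one path search, as in Lemma 3.2. ∎

## 6 Future Directions

For additive valuations, one agent may withhold her preferences at no cost to the RMMS and EEFX guarantees. Three questions remain.

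1. What is the best MMS factor with a secretive agent? A secretive $\alpha$-MMS partition yields an ordinary $\alpha$-MMS allocation, so the upper bound of $39/40$ [FST21] applies. By Example 3.7, a constant above $2/3$ needs more than residual feasibility.
2. Can a secretive partition guarantee EF1 and $2/3$-MMS together?
3. Do Theorems 1.1 and 1.2 hold for all monotone valuations? For Theorem 1.1, the only step that does not extend is Lemma 3.5.
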